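\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\bA}{\mathfrak A}
\newcommand{\bB}{\mathfrak B}
\newcommand{\bC}{\mathfrak C}
\newcommand{\bJ}{\mathfrak J}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Csp}{CSP}

\title{A short proof of the dichotomy for primitive actions of $S_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky and Bodor proved that a structure preserved by a primitive action of $S_\omega=\Sym(\N)$ either primitively positively constructs all finite structures or has a constraint satisfaction problem in P. We give a short elementary proof of this theorem, including the classification of the model-complete cores. Ramsey expansions and canonical functions are replaced by a counting lemma and a minimal counterexample argument, and the hardness gadgets by an exchange of two coordinates. Thomas's theorem on the reducts of the Johnson graph, which the original proof uses, becomes a corollary.
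\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The constraint satisfaction problem (CSP) of a finite structure is in P or NP-complete. This was conjectured by Feder and Vardi~\cite{FV} and proved by Bulatov~\cite{Bul} and by Zhuk~\cite{Zhuk}. The same dichotomy is conjectured for reducts of finitely bounded homogeneous structures~\cite{BPP,BOP}. It is known, for example, for first-order reducts of $(\N;=)$~\cite{BK}, for first-order reducts of unary structures~\cite{BM}, and for $\omega$-categorical monadically stable structures~\cite{Bodor}. A natural larger class consists of the structures that are interpretable in $(\N;=)$.

As a step towards this class, Bodirsky and Bodor~\cite{BB} established the dichotomy for countable structures preserved by a primitive action of $\Sym(\N)$. Up to isomorphism, these are the first-order reducts of the Johnson graphs $\bJ(k)$, whose vertices are the $k$-element subsets of $\N$. They show that the model-complete core of such a reduct is bi-definable with $\bJ(\ell)$ for some $\ell\le k$, and that for $\ell\ge2$ the core interprets all finite structures primitively positively. The case $\ell=1$ is the classification of equality CSPs by Bodirsky and K\'ara~\cite{BK}.

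Both halves of their proof take considerable work. To find the cores, they build a homogeneous Ramsey expansion of $\bJ(k)$, determine its definable equivalence relations, and study how canonical functions act on them. They combine this with the range-rigid functions of Mottet and Pinsker~\cite{MP} and with Thomas's classification of the closed supergroups of $\Aut(\bJ(k))$~\cite{Thomas}. For hardness, they interpret not-all-equal satisfiability through a chain of primitive positive gadgets. From this interpretation and a theorem of Marimon and Pinsker~\cite{MaP} they then deduce that, for $\ell\geq 2$, all polymorphisms of the core are essentially unary. We know of no other proof of their theorem.

\subsection{Contributions}

We reprove the main theorem of~\cite{BB} in full (Theorem~\ref{thm:complexity}), using none of the tools in the previous paragraph. Call a map on $k$-sets \emph{induced} if it comes from an injection of $\N$. The proof has three steps.
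\begin{itemize}
\item If $k\ge2$ and all endomorphisms are induced, then every polymorphism comes from an operation on $\N$. Exchanging one entry between two tuples shows that this operation is essentially unary (Theorem~\ref{thm:unary}). This gives hardness at once.
\item Call a map $f$ on $k$-sets \emph{anchored} if, for every $y$, the sets $a$ with $y\in f(a)$ have a common point. By counting, an anchored map is induced or shrinks intersections of every size from $1$ to $k-1$ (Lemma~\ref{lem:count}).
\item Starting from a suitable infinite set, we consider a minimal set of further points on which an endomorphism fails to be induced. Either the endomorphism is anchored there, or it sends all $k$-subsets of an infinite set to sets with a common point, or it enlarges intersections of every size below $k$. In each case we can pass to a smaller $k$ (Theorems~\ref{thm:trichotomy} and~\ref{thm:core}).
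\end{itemize}
Besides general facts about $\omega$-categorical structures, we quote two theorems, both of which are also quoted in~\cite{BB}. One is the classification of equality CSPs. The other is the theorem of Dixon, Neumann, and Thomas~\cite{DNT}, which serves only to identify the primitive actions. Section~\ref{sect:strong} is not needed for the dichotomy. It shows that $\ell\in\{0,1,k\}$, and recovers both Thomas's theorem and the characterisation of cores in~\cite[Theorem~7.1]{BB}.

Several ideas come from earlier work. From~\cite{BB} we take Proposition~\ref{prop:prim} with its proof, the plan of finding the core by lowering $k$, and the idea of shrinking intersections one pair at a time. The three outcomes of Theorem~\ref{thm:trichotomy} are those that~\cite[Section~5]{BB} obtains for canonical functions. Lemma~\ref{lem:ramsey} is a weak relative of the canonical Ramsey theorem of Erd\H{o}s and Rado~\cite{ER} and of higher-dimensional $\Delta$-system lemmas (see~\cite{LH}); its proof follows the usual ultrafilter proof of Ramsey's theorem. The end of the proof of Theorem~\ref{thm:unary} is in the spirit of the classical analysis of colourings of powers of complete graphs~\cite{GL}.

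\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$ and $\binom Wk$ for the set of $k$-element subsets of $W$, and we put $V_k:=\binom\N k$. Functions are applied to sets elementwise and to tuples componentwise. Structures are relational and countable; signatures may be infinite. The substructure of $\bB$ with domain $U$ is denoted by $\bB[U]$.

\subsection{Concepts from model theory}

A structure is \emph{$\omega$-categorical} if its automorphism group has finitely many orbits of $n$-tuples for every $n$. In such a structure, a relation is first-order definable if and only if all automorphisms preserve it~\cite[Section~6.3]{Hodges}. A \emph{first-order reduct} of $\bA$ is a structure on the same domain all of whose relations are definable in $\bA$. Two structures are \emph{interdefinable} if each is a first-order reduct of the other, and \emph{bi-definable} if this holds after renaming elements. Thus $\omega$-categorical structures with the same automorphism group are interdefinable.

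Two structures are \emph{homomorphically equivalent} if each has a homomorphism to the other. For instance, if $U$ contains the image of an endomorphism of $\bB$, then $\bB$ and $\bB[U]$ are homomorphically equivalent. An $\omega$-categorical structure is a \emph{model-complete core} if each endomorphism agrees on each finite set with some automorphism. Every $\omega$-categorical structure is homomorphically equivalent to a model-complete core, and this core is unique up to isomorphism~\cite{Cores}.

\subsection{Concepts from constraint satisfaction}

If $\bB$ has a finite signature, then $\Csp(\bB)$ asks whether a given finite structure has a homomorphism to $\bB$. A formula is \emph{primitive positive (pp)} if it is built from atomic formulas by conjunction and existential quantification. A \emph{pp-interpretation} of $\bA$ in $\bB$ is a partial surjection $I\colon B^d\to A$ such that the preimages of $A$, of equality, and of all relations of $\bA$ are pp-definable in $\bB$. For finite signatures it gives a polynomial-time reduction from $\Csp(\bA)$ to $\Csp(\bB)$~\cite[Theorem~3.1.4]{Book}. A structure \emph{pp-constructs} everything that can be obtained from it by pp-interpretations and homomorphic equivalence~\cite{BOP}.

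A \emph{polymorphism} of $\bB$ is a homomorphism $\bB^m\to\bB$. It is \emph{essentially unary} if it depends on at most one argument. In an $\omega$-categorical structure, a relation is pp-definable if and only if all polymorphisms preserve it~\cite{BN}.

\begin{thm}[{Bodirsky and K\'ara~\cite{BK}; see~\cite[Section~7.5]{Book}}]\label{thm:BK}
Let $\bC$ be a countably infinite structure that is preserved by all permutations of its domain and has no constant endomorphism. Then $\bC$ has a binary injective polymorphism, or all its polymorphisms are essentially unary. In the first case, the CSP of every finite-signature reduct of $\bC$ is in P.
\end{thm}

\section{Primitive Actions of \texorpdfstring{$\Sym(\N)$}{Sym(N)}}

An action on a set with at least two elements is \emph{primitive} if it is transitive and preserves no non-trivial equivalence relation. Equivalently, it is transitive and its point stabilisers are maximal subgroups.

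\subsection{Subgroups of countable index}

\begin{thm}[Dixon, Neumann, and Thomas~\cite{DNT}]\label{thm:DNT}
Every subgroup of countable index in $\Sym(\N)$ lies between the pointwise and the setwise stabiliser of some finite set.
\end{thm}

\begin{prop}[{\cite[Section~3]{BB}}]\label{prop:prim}
Every primitive action of $\Sym(\N)$ on a countably infinite set is isomorphic to its action on $V_k$, for some $k\ge1$.
\end{prop}

\begin{proof}
Let $G$ be a point stabiliser, and let $A$ be the finite set that Theorem~\ref{thm:DNT} gives for $G$. Since $G$ is a proper subgroup, $A\ne\emptyset$. So the setwise stabiliser of $A$ is proper as well, and it equals $G$ by maximality. Two transitive actions with a common point stabiliser are isomorphic, so we may take $k=|A|$.
\end{proof}

\subsection{The Johnson graph}

For $0\le t\le k$, let
\[
S_t:=\{(a,b)\in V_k^2 : |a\cap b|=t\}.
\]
Each $S_t$ is an orbit of $\Sym(\N)$. The \emph{Johnson graph} $\bJ(k)$ is $(V_k;S_{k-1})$; the graph $\bJ(0)$ has one vertex and no edge. A relation or structure on $V_k$ is called \emph{invariant} if $\Sym(\N)$ preserves it. Invariant structures are $\omega$-categorical, and all first-order reducts of $\bJ(k)$ are invariant.

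\begin{defi}
A map $f\colon V_k\to V_k$ is \emph{induced on $W\subseteq\N$} if there is an injection $h\colon W\to\N$ with $f(a)=h(a)$ for all $a\in\binom Wk$. It is \emph{induced} if it is induced on $\N$.
\end{defi}

If $|W|>k\ge1$, then $h$ is unique, because $\{h(x)\}$ is the intersection of all $f(a)$ with $x\in a\in\binom Wk$. Consequently, a map that is induced on every finite set is induced. An induced map agrees on each finite subset of $V_k$ with an element of $\Sym(\N)$, so it is an endomorphism of every invariant structure. If it is bijective, then it comes from a permutation of $\N$.

\section{Polymorphisms over the Johnson Graph}

This section treats invariant structures all of whose endomorphisms are induced. Section~\ref{sect:cores} reduces the general case to this one.

\begin{thm}\label{thm:unary}
Let $k\ge2$, and let $\bC$ be an invariant structure on $V_k$ whose endomorphisms are all induced. Then every polymorphism of $\bC$ is essentially unary.
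\end{thm}

\begin{proof}
Let $F$ be a polymorphism of arity $m$. Call $u,v\in\N^m$ \emph{adjacent} if they differ in every coordinate, and call a set of pairwise adjacent tuples a \emph{clique}. If $T$ is a clique of size $k$, then its projections $T_1,\dots,T_m$ belong to $V_k$, and we put $F[T]:=F(T_1,\dots,T_m)$. Every element of $V_k^m$ has the form $(T_1,\dots,T_m)$ for such a clique.

\medskip\noindent
{\bf Claim 1.} There is a map $\phi\colon\N^m\to\N$, injective on every clique, such that $F[T]=\phi(T)$ for all cliques $T$ of size $k$.

\smallskip
Let $Z=\{z^0,z^1,\dots\}$ be an infinite clique. The maps $e_i\colon n\mapsto z^n_i$ are injective, so $a\mapsto F(e_1(a),\dots,e_m(a))$ is an endomorphism and hence induced. Thus there is a unique injection $h_Z\colon Z\to\N$ with $F[T]=h_Z(T)$ for all $T\in\binom Zk$. By uniqueness, $h_Z$ and $h_{Z'}$ agree on $Z\cap Z'$ whenever this intersection is infinite.

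Now let $u$ lie in two arbitrary infinite cliques $Z$ and $Z'$. A tuple is adjacent to all but at most $m$ members of a clique. Starting with $u$ and choosing alternately from $Z$ and $Z'$, we can therefore build a clique $Z''\ni u$ that meets both in an infinite set. Then $h_Z(u)=h_{Z''}(u)=h_{Z'}(u)$, and we let $\phi(u)$ be this value. The claim follows, since every clique lies in an infinite one.

\medskip
Let $N_i(u)$ be the set of tuples that agree with $u$ in coordinate $i$ and in no other.

\medskip\noindent
{\bf Claim 2.} If $u,u'$ differ only in coordinate $i$ and $\phi(u)\ne\phi(u')$, then $\phi$ is constant on $N_i(u)$.

\smallskip
Let $v\in N_i(u)$. Then $u'$ and $v$ are adjacent, so they lie in a clique $T$ of size $k$; here we use $k\ge2$. Exchange the $i$-th entries of $u'$ and $v$. This turns $u'$ into $u$, and it turns $T$ into a clique $T'$ with the same projections. Hence $\phi(u)\in\phi(T')=\phi(T)$. The members of $T\setminus\{u',v\}$ are adjacent to $u$, so $\phi(u)$ equals $\phi(u')$ or $\phi(v)$. Therefore $\phi(v)=\phi(u)$, which proves the claim.

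\medskip
Suppose that $\phi$ depends on coordinate $i$, witnessed by $u,u'$, and on a coordinate $j\ne i$, witnessed by $w,w'$. After swapping $u$ with $u'$ and $w$ with $w'$ where necessary, we have $u_i\ne w_i$ and $u_j\ne w_j$. A tuple with $i$-th entry $u_i$, $j$-th entry $w_j$, and new entries elsewhere lies in $N_i(u)\cap N_j(w)$. By Claim~2, $\phi$ is thus constant on $N_i(u)\cup N_j(w)$. But this union contains two adjacent tuples: take one from each set, with all entries that are not prescribed new and distinct. This contradicts Claim~1.

Hence $\phi(u)=h(u_i)$ for some $i$ and some $h\colon\N\to\N$, and Claim~1 gives $F(a_1,\dots,a_m)=h(a_i)$.
\end{proof}

\begin{cor}\label{cor:hard}
Let $k\ge1$, and let $\bC$ be an invariant structure on $V_k$ whose endomorphisms are all induced. If $k=1$, assume that $\bC$ has no binary injective polymorphism. Then every invariant relation is pp-definable in $\bC$, and $\bC$ pp-interprets all finite structures.
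\end{cor}

\begin{proof}
By Theorem~\ref{thm:unary}, or by Theorem~\ref{thm:BK} if $k=1$, every polymorphism is an induced map applied to one of its arguments. So the polymorphisms preserve all invariant relations, which are therefore pp-definable.

Given a structure with domain $[d]$, put $I(a_0,a_1,\dots,a_d):=i$ if $i$ is the only index in $[d]$ with $a_0=a_i$, and leave $I$ undefined on all other tuples. The preimage under $I$ of any relation on $[d]$ is definable from equality, and hence invariant. So $I$ is a pp-interpretation.
\end{proof}

\section{The Model-Complete Cores of First-order Reducts of \texorpdfstring{$\bJ(k)$}{J(k)}}
\label{sect:cores}

Throughout this section $k\ge1$, unless stated otherwise. The \emph{star} of $y\in\N$ is $\{a\in V_k: y\in a\}$. A \emph{matching} is a subset of $V_k$ whose distinct members are disjoint. We show that an endomorphism that is not induced yields an endomorphism into a star or a matching.

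\subsection{Anchored maps}

\begin{defi}
A map $f\colon V_k\to V_k$ is \emph{anchored on $W\subseteq \N$} if there is a map $\sigma\colon\N\to W$ such that $y\in f(a)$ implies $\sigma(y)\in a$, for all $y\in\N$ and $a\in\binom Wk$.
\end{defi}

A map that is anchored on $\N$ preserves $S_0$, since $y\in f(a)\cap f(b)$ implies $\sigma(y)\in a\cap b$.

\begin{lem}\label{lem:count}
Let $f$ be anchored on $\N$ and let $0<t<k$. If $|f(a)\cap f(b)|\ge t$ for all $(a,b)\in S_t$, then $f$ is induced.
\end{lem}

\begin{proof}
Fix $a\in V_k$. The map $\sigma$ sends $f(a)$ into $a$; let $n_1\le\dots\le n_k$ be the sizes of the $k$ fibres of this restriction. Their sum is $k$. Every $t$-element subset of $a$ equals $a\cap b$ for some $b\in V_k$, and
\begin{equation}\label{eq:fibres}
f(a)\cap f(b)\subseteq\{y\in f(a):\sigma(y)\in a\cap b\}.
\end{equation}
Hence $n_1+\dots+n_t\ge t$, and in particular $n_t\ge1$. If $n_k\ge2$, then the sum of all $n_i$ is at least $t+(k-t-1)+2>k$. So all $n_i$ equal $1$, and $\sigma$ restricts to a bijection $f(a)\to a$. Let $h_a$ be its inverse.

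For $(a,b)\in S_t$, the right side of~\eqref{eq:fibres} has exactly $t$ elements, so equality holds. Thus for $x\in a\cap b$ we have $h_a(x)\in f(b)$, that is, $h_a(x)=h_b(x)$. The same conclusion holds for $(a,b)\in S_{k-1}$ and $x\in a\cap b$: compare both sets with a set $c\ni x$ such that $c\cap a=c\cap b$ has size $t$. Any two $k$-sets that contain $x$ are joined by a path in $\bJ(k)$ through sets that contain $x$. So $h(x):=h_a(x)$ does not depend on $a\ni x$. Then $f(a)=h(a)$ for all $a$, and $h$ is injective because $\sigma(h(x))=x$.
\end{proof}

\subsection{Changing intersection sizes}

A map $f$ \emph{raises} $t$ if $|f(a)\cap f(b)|>t$ for some $(a,b)\in S_t$. It \emph{lowers} $t$ if $|f(a)\cap f(b)|<t$ for some $(a,b)\in S_t$.

\begin{lem}\label{lem:iterate}
Let $\bB$ be an invariant structure on $V_k$ and let $f\in\End(\bB)$.
\begin{enumerate}
\item If $f$ raises every $t$ with $0\le t<k$, then $\bB$ has a constant endomorphism.
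\item If $f$ preserves $S_0$ and lowers every $t$ with $0<t<k$, then $\bB$ has an endomorphism whose image is a matching.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the monoid generated by $f$ and $\Sym(\N)$. Since each $S_t$ is an orbit, any two distinct members of $V_k$ can be made equal by an element of $M$ in case~(1), and disjoint in case~(2). Equal sets stay equal under $M$, and in case~(2) disjoint sets stay disjoint. Enumerate $V_k$. Treating one pair after the other, we obtain $g_n\in M$ that maps the first $n$ members of $V_k$ onto a matching, which in case~(1) consists of a single set.

Pass to a subsequence along which, for all $a,b$, the truth value of $g_n(a)=g_n(b)$ is eventually constant. Choose $g\colon V_k\to V_k$ whose image is a matching and such that $g(a)=g(b)$ if and only if $g_n(a)=g_n(b)$ eventually. Every bijection between two finite matchings comes from a permutation of $\N$. So on each finite set, $g$ agrees with $\alpha\circ g_n$ for some $n$ and some $\alpha\in\Sym(\N)$. Hence $g$ is an endomorphism, and in case~(1) it is constant.
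\end{proof}

\begin{cor}\label{cor:anchored}
Let $\bB$ be an invariant structure on $V_k$ with no endomorphism whose image is a matching. If $f\in\End(\bB)$ is anchored on an infinite set $W$, then $f$ is induced on $W$.
\end{cor}

\begin{proof}
Precomposing $f$ with the map induced by a bijection $\N\to W$, we may assume that $W=\N$. Then $f$ preserves $S_0$. By Lemma~\ref{lem:iterate}(2), some $t$ with $0<t<k$ is not lowered by $f$, and Lemma~\ref{lem:count} applies.
\end{proof}

\subsection{A Ramsey-type lemma}

\begin{lem}\label{lem:ramsey}
Let $f\colon V_k\to V_k$, and let $P\subseteq\N$ be finite. There is an infinite set $H\subseteq\N\setminus P$ such that every $y\in\N$ satisfies at least one of the following, where $a$ ranges over $\binom{P\cup H}k$.
\begin{enumerate}
\item[(a)] Whether $y\in f(a)$ depends only on $a\cap P$.
\item[(b)] There is an $x\in H$ such that $y\in f(a)$ implies $x\in a$.
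\end{enumerate}
\end{lem}

\begin{proof}
Fix a non-principal ultrafilter $\mathcal U$ on $\N$. Extend $f$ to sets $A$ with $|A|<k$, by downward recursion on $|A|$:
\[
y\in f(A)\quad:\Longleftrightarrow\quad\{x\in\N\setminus A: y\in f(A\cup\{x\})\}\in\mathcal U.
\]
Any finitely many elements of $f(A)$ lie in a common set $f(A\cup\{x\})$, so $|f(A)|\le k$.

Put $P_0:=P$. Given $P_i$, let $Y_i$ be the union of all $f(A)$ with $A\subseteq P_i$ and $|A|\le k$. This set is finite. Choose $x_i\notin P_i$ such that
\[
f(A\cup\{x_i\})\cap Y_i=f(A)\qquad\text{for all $A\subseteq P_i$ with $|A|<k$.}
\]
This is possible because there are finitely many requirements, one for each $A$ and each $y\in Y_i$, and each is met on a set in $\mathcal U$. Put $P_{i+1}:=P_i\cup\{x_i\}$, and finally $H:=\{x_0,x_1,\dots\}$.

Let $a\in\binom{P\cup H}k$. By construction, $f(a\cap P_{j+1})\cap Y_j=f(a\cap P_j)$ for all $j$. The sets $Y_j$ increase and $a\subseteq P_j$ for large $j$, so
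\[
f(a)\cap Y_i=f(a\cap P_i)\qquad\text{for all $i$.}
\]
Hence every $y\in Y_0$ satisfies~(a). If $y\in Y_{i+1}\setminus Y_i$ and $y\in f(a)$, then $y$ lies in $f(a\cap P_{i+1})$ but not in $f(a\cap P_i)$. So $x_i\in a$, and $y$ satisfies~(b). Every other $y$ lies in no $f(a)$ and satisfies~(a).
\end{proof}

\subsection{Classification of the cores}

\begin{thm}\label{thm:trichotomy}
Let $k\ge2$, and let $\bB$ be an invariant structure on $V_k$. Then at least one of the following holds.
\begin{enumerate}
\item Every endomorphism of $\bB$ is induced.
\item The image of some endomorphism is contained in a star.
\item The image of some endomorphism is a matching.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that (2) and (3) fail. Let $f\in\End(\bB)$, let $P\subseteq\N$ be finite, and take $H$ from Lemma~\ref{lem:ramsey}. As $P$ is arbitrary, it suffices to show that $f$ is induced on $P\cup H$. Suppose it is not, and let $Q\subseteq P$ be minimal such that $f$ is not induced on $W:=Q\cup H$.

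By Corollary~\ref{cor:anchored}, $f$ is not anchored on $W$. So there is a $y\in\N$ such that every point of $W$ is avoided by some member of
\[
\mathcal F:=\Big\{a\in\binom Wk: y\in f(a)\Big\}.
\]
This $y$ violates condition~(b) of Lemma~\ref{lem:ramsey}, and therefore satisfies~(a).

No member of $\mathcal F$ is a subset of $H$. Otherwise (a) would give $\binom Hk\subseteq\mathcal F$, and precomposing $f$ with the map induced by a bijection $\N\to H$ would give an endomorphism into the star of $y$. Since $\mathcal F\neq\emptyset$, it follows that $Q\ne\emptyset$.

Pick $r\in Q$ and $a\in\mathcal F$ with $r\notin a$. By the minimality of $Q$, some injection $h$ induces $f$ on $W\setminus\{r\}$, so $y=h(p)$ for some $p\in a$. We have $p\in Q$, since otherwise the $k$-subsets of $H$ that contain $p$ would belong to $\mathcal F$. Now repeat this argument with $p$ in place of $r$. We obtain an injection $h'$ that induces $f$ on $W\setminus\{p\}$, and a point $q\in Q\setminus\{p\}$ with $y=h'(q)$. By uniqueness, $h$ and $h'$ agree on $H$.

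For $0\le t<k$, choose $A,B\in\binom H{k-1}$ with $|A\cap B|=t$. The sets $A\cup\{p\}$ and $B\cup\{q\}$ have $t$ common points, whereas their images $h(A)\cup\{y\}$ and $h(B)\cup\{y\}$ have $t+1$. So $f$ raises every such $t$. By Lemma~\ref{lem:iterate}(1), $\bB$ has a constant endomorphism, although (2) fails. This is a contradiction.
\end{proof}

The theorem also gives the well-known description of $\Aut(\bJ(k))$.

\begin{cor}\label{cor:aut}
For all $k\ge0$, every automorphism of $\bJ(k)$ comes from a permutation of $\N$. Hence the invariant structures on $V_k$ are exactly the first-order reducts of $\bJ(k)$.
\end{cor}

\begin{proof}
This is clear for $k\le1$, so let $k\ge2$. The relation $S_0$ consists of the pairs at distance $k$ in $\bJ(k)$. Thus every automorphism of $\bJ(k)$ is an automorphism of $(V_k;S_0,S_{k-1})$. For this structure, $S_0$ excludes case~(2) of Theorem~\ref{thm:trichotomy} and $S_{k-1}$ excludes case~(3). So its automorphisms are induced.
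\end{proof}

\begin{thm}\label{thm:core}
Let $k\ge0$, and let $\bB$ be a first-order reduct of $\bJ(k)$. For some $\ell\le k$, the model-complete core of $\bB$ is isomorphic to an invariant structure on $V_\ell$ whose endomorphisms are all induced. In particular, the core is bi-definable with $\bJ(\ell)$.
\end{thm}

\begin{proof}
Let $\ell$ be minimal such that $\bB$ is homomorphically equivalent to an invariant structure $\bC$ on $V_\ell$. We show that all endomorphisms of $\bC$ are induced. This is trivial for $\ell=0$. If $\ell=1$, then a non-injective endomorphism would give a constant one by Lemma~\ref{lem:iterate}(1). Then $\bC$ would be homomorphically equivalent to a one-element structure, contrary to minimality.

Let $\ell\ge2$. If $U$ is the star of $y$, then deleting $y$ identifies $\bC[U]$ with an invariant structure on $V_{\ell-1}$. If $U$ is an infinite matching, then every permutation of $U$ comes from a permutation of $\N$, so $\bC[U]$ is isomorphic to an invariant structure on $V_1$. Every matching is contained in an infinite one. Thus the minimality of $\ell$ excludes cases (2) and~(3) of Theorem~\ref{thm:trichotomy}.

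It follows that every endomorphism of $\bC$ agrees on each finite set with an automorphism, so $\bC$ is the model-complete core of $\bB$. Its automorphisms are the maps that come from $\Sym(\N)$, so $\Aut(\bC)=\Aut(\bJ(\ell))$ by Corollary~\ref{cor:aut}.
\end{proof}

\section{Complexity Classification}

We can now prove the main theorem of~\cite{BB}.

\begin{thm}[{Bodirsky and Bodor~\cite[Theorem~6.1]{BB}}]\label{thm:complexity}
Let $k\ge0$. The model-complete core $\bC$ of a first-order reduct $\bB$ of $\bJ(k)$ satisfies exactly one of the following.
\begin{enumerate}
\item $|C|=1$.
\item $C$ is countably infinite, $\End(\bC)=\End(C;\ne)$, and $\bC$ has a binary injective polymorphism.
\item $\bC$ pp-interprets all finite structures.
\end{enumerate}
In cases (1) and (2), all finite-signature reducts of $\bB$ have their CSP in P. In case~(3), some finite-signature reduct of $\bB$ has an NP-complete CSP.
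\end{thm}

\begin{proof}
Take $\bC$ on $V_\ell$ as in Theorem~\ref{thm:core}. If $\ell=0$, then (1) holds. If $\ell=1$ and $\bC$ has a binary injective polymorphism, then (2) holds. In all other cases, Corollary~\ref{cor:hard} gives~(3).

Clearly (1) excludes (2) and (3). Suppose that (2) holds with the binary injective polymorphism $f$, and that $I$ is a pp-interpretation of $(\{0,1\};\ne,\{0\})$ in $\bC$. Choose tuples $u,v$ with $I(u)\ne I(v)$. Since $f$ preserves $I^{-1}(\ne)$, the tuples $f(u,v)$ and $f(v,u)$ have different images under $I$. As $f$ is injective, they satisfy the same equalities between entries, so they lie in the same orbit of $\Aut(\bC)=\Sym(C)$. But exactly one of them lies in the definable set $I^{-1}(\{0\})$, a contradiction. So (2) excludes~(3).

Corresponding reducts of $\bB$ and $\bC$ are homomorphically equivalent and have the same CSP. This problem is trivial in case~(1), and it is in P in case~(2) by Theorem~\ref{thm:BK}. In case~(3), a pp-interpretation of the complete graph $K_3$ uses only finitely many relations, and the reduct to these relations has an NP-hard CSP. It remains to show membership in NP. A solution in $\bB$ to an instance with $n$ elements involves at most $kn$ natural numbers, so we may guess it inside $\binom{[kn]}k$. Whether it satisfies a constraint depends only on the equalities among boundedly many of these numbers.
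\end{proof}

\begin{cor}
Let $\bB$ be a countably infinite structure that is preserved by a primitive action of $\Sym(\N)$. Then $\bB$ pp-constructs all finite structures and has a finite-signature reduct with an NP-complete CSP, or the CSP of every finite-signature reduct of $\bB$ is in P.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:prim} and Corollary~\ref{cor:aut}, $\bB$ is isomorphic to a first-order reduct of some $\bJ(k)$. Now apply Theorem~\ref{thm:complexity}.
\end{proof}

\section{A Sharper Description of the Cores}
\label{sect:strong}

The results of this section are not used above. A set $U\subseteq V_k$ is a \emph{sunflower} if any two distinct members of $U$ have the same intersection, called the \emph{kernel}. Every sunflower is contained in an infinite one, and every permutation of a sunflower comes from a permutation of $\N$.

\begin{thm}\label{thm:sunflower}
Let $k\ge2$, and let $\bB$ be an invariant structure on $V_k$. Then all endomorphisms of $\bB$ are induced, or the image of some endomorphism is a sunflower.
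\end{thm}

\begin{proof}
We use induction on $k$. Matchings are sunflowers, so by Theorem~\ref{thm:trichotomy} we may assume that some $f\in\End(\bB)$ maps into the star of a point $y$. For $k=2$ this star is a sunflower. Let $k\ge3$, and let $\bB'$ be the structure on $\binom{\N\setminus\{y\}}{k-1}$ obtained from the star by deleting $y$. Then $g(a):=f(a)\setminus\{y\}$ defines a homomorphism from $\bB$ to $\bB'$. If the image of some $e\in\End(\bB')$ is a sunflower, then $a\mapsto e(g(a))\cup\{y\}$ is the required endomorphism.

Otherwise, by induction, all endomorphisms of $\bB'$ are induced. Since $\Sym(\N)$ permutes the stars transitively, for every $p\in\N$ there is then an injection $h_p$ on $\N\setminus\{p\}$ with $g(a)=h_p(a\setminus\{p\})$ for all $a\ni p$. Fix $a\in V_k$ and $z\notin a$, and for $x\in a$ put
\[
D_x:=g(a)\setminus g\big((a\setminus\{x\})\cup\{z\}\big).
\]
Given distinct $x,x'\in a$, choose $p\in a\setminus\{x,x'\}$. Then $D_x=\{h_p(x)\}$ and $D_{x'}=\{h_p(x')\}$. So the sets $D_x$ are $k$ distinct singletons in $g(a)$, although $|g(a)|=k-1$.
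\end{proof}

Our first consequence is not stated in~\cite{BB}, but it can also be derived from their Theorem~7.1, which is our second consequence.

\begin{cor}
In Theorem~\ref{thm:core} we have $\ell\in\{0,1,k\}$.
\end{cor}

\begin{proof}
We may assume that $k\geq 2$. If all endomorphisms of $\bB$ are induced, then $\bB$ is its own core. Otherwise, $\bB$ is homomorphically equivalent to $\bB[U]$ for an infinite sunflower $U$, and $\bB[U]$ is isomorphic to an invariant structure on $V_1$.
\end{proof}

\begin{cor}[{\cite[Theorem~7.1]{BB}}]
For $k\ge2$ and a first-order reduct $\bB$ of $\bJ(k)$, the following are equivalent.
\begin{enumerate}
\item $\bB$ is a model-complete core and is interdefinable with $\bJ(k)$.
\item All of $S_0,\dots,S_{k-1}$ are pp-definable in $\bB$.
\item Two of $S_0,\dots,S_{k-1}$ are pp-definable in $\bB$.
\item There are non-empty sets $I_1,\dots,I_n\subseteq\{0,\dots,k-1\}$ with empty intersection such that each relation $\bigcup_{t\in I_j}S_t$ is pp-definable in $\bB$.
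\end{enumerate}
\end{cor}

\begin{proof}
By Corollary~\ref{cor:aut}, (1) says that all endomorphisms are induced. So (1) implies (2) by Corollary~\ref{cor:hard}. Clearly (2) implies (3), and (3) implies~(4). Assume (4), and suppose that the image of an endomorphism is a sunflower. This endomorphism preserves the relations in~(4). Hence the sunflower has at least two members, and the size of its kernel lies in every $I_j$, which is impossible. Now Theorem~\ref{thm:sunflower} gives~(1).
\end{proof}

\begin{cor}[{Thomas~\cite[Example~1.2]{Thomas}}]
For $k\ge2$, the only closed subgroup of $\Sym(V_k)$ that properly contains $\Aut(\bJ(k))$ is $\Sym(V_k)$.
\end{cor}

\begin{proof}
Let $G$ be such a group, and let $\bB$ be the structure whose relations are the orbits of $G$ on tuples. Some element of $G$ is not induced, so the image of some $f\in\End(\bB)$ is a sunflower $U$. On each finite set, $f$ agrees with an element of $G$. Thus $G$ moves every tuple with distinct entries into $U$. Any two such tuples of the same length in $U$ lie in the same orbit of $\Sym(\N)$. So $G$ is dense in $\Sym(V_k)$, and hence equal to it.
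\end{proof}

\section{Conclusion and Open Problems}

The dichotomy for primitive actions of $\Sym(\N)$ follows from two elementary statements about maps on $k$-sets, Theorems~\ref{thm:unary} and~\ref{thm:trichotomy}, together with the known case $k=1$.

Bodirsky and Bodor~\cite{BB} ask for the dichotomy for all structures that are interpretable in $(\N;=)$ and have a primitive automorphism group. The proof of Lemma~\ref{lem:ramsey} applies to any map from $k$-sets to sets of bounded size. Lemma~\ref{lem:count}, in contrast, uses that all $t$-element subsets of a $k$-set look alike. Does it have an analogue for the product action of $\Sym(\N)\wr\Sym([n])$ on $\N^n$? Beyond the primitive case a further difficulty arises, since the model-complete core of a structure interpretable in $(\N;=)$ need not be interpretable in $(\N;=)$~\cite{BBM}.

\end{document}
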